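# Envy-Free Division of Layered Cakes Beyond Prime Powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several facilities that are open during the same hours form a *multi-layered cake*. A schedule for $n$ agents should assign every facility at all times, give each agent at most one time interval in each facility, and never put an agent in two facilities at once. Hosseini, Igarashi and Searns asked whether such a schedule can always be made envy-free when the number $m$ of facilities is at most $n$. Igarashi and Meunier proved that it can when $n$ is a prime power. We answer the question for every $m$ and $n$ under the classical assumptions that preferences are closed and hungry: an envy-free schedule is guaranteed if and only if some prime power dividing $n$ is at least $m$. In particular, with additive or monotone utilities, an envy-free schedule exists for all $n\ge m$ when there are two or three facilities, and for all but finitely many $n$ for any fixed number of facilities. The positive result adapts the knife tuples that were developed for land division.

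**Keywords:** Fairness; Cake Cutting; Envy Free; Multi-layered Cake; Scheduling; Knife Tuples

## 1 Introduction

Time is a common object of fair division. When agents share one meeting room, the day can be treated as a one-dimensional cake, and it can always be cut into intervals so that nobody envies anybody else (Stromquist, 1980; Woodall, 1980; Su, 1999). When they share several rooms, a new constraint appears: nobody can use two rooms at the same moment.

Hosseini, Igarashi and Searns (2020) modeled this situation as a cake with $m$ layers, one for each facility. An agent's bundle must be *contiguous*, meaning that it has at most one interval in each layer, and *non-overlapping*, meaning that these intervals are disjoint in time. The whole cake must be allocated, which is possible only if $m\le n$. They solved the case of two agents and two layers, and left the general case open. Igarashi and Meunier (2021) proved that an envy-free division exists whenever $n$ is a prime power. The remaining values of $n$ stayed open, starting with six agents and two layers. This paper studies the following question:

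> *For which numbers of layers and agents can a layered cake always be divided, without envy, into contiguous non-overlapping bundles?*

The obvious reduction to one layer does not answer it.

**Example 1.1.** Six agents share two rooms. They all value the first room uniformly and have no use for the second. Place the two layers end to end and cut the result into six intervals without envy. Each agent must receive a sixth of the first room, so the last agent also receives the entire second room. During the last sixth of the day she is booked in both. Adding a fictitious seventh agent would make the prime-power theorem applicable, but her bundle would then belong to nobody. ∎

### 1.1 Results.

We use the two assumptions of the classical one-layer theorem. Preferences are *closed*: a bundle that is preferred along a convergent sequence of divisions is preferred in the limit. They are also *hungry*: some non-empty bundle is always among the preferred ones. Formal definitions are in Section 2.

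Denote by $q(n)$ the largest prime power that divides $n$. For example, $q(6)=3$, $q(12)=4$ and $q(60)=5$.

**Theorem 1.2.** *Let $n\ge2$ and $1\le m\le n$.*

*(a) If $m\le q(n)$, then every $n$ agents with closed and hungry preferences have an envy-free division of an $m$-layered cake. The division cuts all layers at the same $n-1$ or fewer times. Moreover, it can be chosen without knowing the preferences of one of the agents.*

*(b) If $m>q(n)$, then there are $n$ agents with closed and hungry preferences who have no envy-free division of an $m$-layered cake.*

The condition $m>q(n)$ says exactly that $n$ divides $\operatorname{lcm}(1,\dots,m-1)$. We call a pair $(m,n)$ with $q(n)<m\le n$ *exceptional*. For each $m$ there are only finitely many exceptional pairs:

| Layers $m$ | Exceptional $n$ |
|---|---|
| 1, 2, 3 | none |
| 4 | 6 |
| 5 | 6, 12 |
| 6 | 6, 10, 12, 15, 20, 30, 60 |

Continuous monotone utilities, including the additive utilities of Hosseini et al., induce closed and hungry preferences. So part (a) gives the following.

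**Corollary 1.3.** *Agents with continuous monotone utilities have an envy-free division in the following cases:*

*(a) There are at most three layers, and $n\ge m$ is arbitrary.*

*(b) There are $m$ layers, and $n\ge m$ does not divide $\operatorname{lcm}(1,\dots,m-1)$.*

**Scope of the negative result.** In Theorem 1.2(b), an agent's choice depends on the whole division, as the classical preference model allows. These preferences are not given by utility functions. For additive or monotone utilities we therefore do not decide the exceptional pairs. For additive utilities we show that, if some cake may be left unallocated, then envy-freeness is always compatible with a share of $1/(n+m-1)$ for each agent (Proposition 5.3).

### 1.2 Challenges and solutions.

Our starting point is the method of Segal-Halevi, Nitzan, Hassidim and Aumann (2020) for dividing land into plots of a usable shape. They construct a *knife tuple*: a continuous family of partitions, indexed by a simplex, in which a part vanishes when its coordinate does. A part need not be usable. It only has to be *covered* by a few usable pieces that move continuously with it. Agents choose among the covering pieces, and Sperner's lemma finds a point where their choices fall in different parts.

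For $m\ge2$ there is no knife tuple whose parts are usable bundles. At a vertex of the simplex one part would be the entire cake, and no agent can hold two layers at once. Covers overcome this obstacle, but in the land setting only one piece of each cover is used and the others are discarded. We may discard nothing.

We therefore give each part to a *team* of $q$ agents, where $n=qr$. The knife tuple cuts the day into $r$ blocks, and each block is covered by $q$ disjoint usable bundles. An empty block has only empty bundles, so Sperner's boundary condition holds for blocks. To make the $q$ bundles of a block equally popular, we let the cover move, using the rotation pattern of Igarashi and Meunier (2021). Teams are not fixed in advance, and an agent may envy a bundle in any block. So all these balancing problems must be solved together. This is done by the Balancing Lemma of Section 4, which combines Sperner's condition with a symmetry of order $q$ in each block.

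For the negative result, the main difficulty is to keep the agents hungry. We use the fact that every division has at least $m$ non-empty bundles. When the first layer is cut into fewer than $m$ pieces, a hungry agent can prefer a bundle that misses this layer. This freedom changes a certain mapping degree by multiples of $\binom n1,\dots,\binom n{m-1}$, and for exceptional pairs it is enough to make the degree zero.

### 1.3 Other related work.

Hosseini et al. (2020) showed that envy-free non-overlapping divisions exist for additive utilities if contiguity is dropped. Proportional divisions of layered cakes were studied by them, by Sanpui (2022), and by Igarashi and Meunier (2021), who obtained them for all $m\le n$.

Prime powers also appear in one-layer division when agents are not hungry. After results of Segal-Halevi (2018) and Meunier and Zerbib (2019), Avvakumov and Karasev (2021) proved that an envy-free division is then guaranteed exactly when $n$ is a prime power. Jojić, Panina and Živaljević (2021) derived the positive half from a theorem of Volovikov (1996), and Igarashi and Meunier carried that approach over to layers. Their theorem does not assume hunger, so for prime powers it is more general than Theorem 1.2(a).

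Canceling a degree with binomial coefficients is an idea that we take from Avvakumov and Karasev; it goes back to Özaydin (1987). Their counterexample already gives the case $m=n$ of Theorem 1.2(b), where no bundle is ever empty. What is new here is the construction for $m<n$, down to the exact threshold $m=q(n)+1$.

We also use the averaging of agents' demands due to Gale (1984). Leaving one agent's preferences unknown is due to Woodall (1980), and we follow the argument of Asada et al. (2018).

### 1.4 Paper layout.

Section 2 defines the model. Section 3 introduces slicings and moving covers. Section 4 proves the positive part of Theorem 1.2, and Section 5 proves the negative part. Section 6 lists the remaining questions. Appendix A contains the topological proof of the Balancing Lemma.

## 2 Model

### 2.1 Cake and Bundles.

Write $[k]=\{1,\dots,k\}$. The cake is $C=[0,1]\times[m]$, where the first coordinate is time and the second is the layer. We identify sets that differ in finitely many points, so a single point counts as an empty interval.

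A *bundle* $B\subseteq C$ is described by its sections $B^1,\dots,B^m\subseteq[0,1]$. It is *usable* if these sections are pairwise-disjoint intervals, some of which may be empty. Its *length* is $|B|=\sum_\ell|B^\ell|$, so a usable bundle has length at most $1$. The distance between two bundles is the length of their symmetric difference.

### 2.2 Divisions.

A *division* is a partition $A=(A_1,\dots,A_n)$ of $C$ into usable bundles. The distance between two divisions is the sum of the distances between corresponding bundles. Since the lengths of the bundles add up to $m$,

$$\text{every division has at least } m \text{ non-empty bundles.}\tag{1}$$

### 2.3 Preferences and Fairness.

A *preference* is a function $c$ that assigns to each division $A$ a non-empty set $c(A)\subseteq[n]$, the labels of the preferred bundles. Labels carry no meaning: relabeling the bundles relabels $c(A)$ in the same way. A preference is

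- *closed* if the set $\{A: j\in c(A)\}$ is closed for every $j$;
- *hungry* if, for every $A$, there is some $j\in c(A)$ with $|A_j|>0$.

A division $A$ is *envy-free* for preferences $c_1,\dots,c_n$ if there is a permutation $\pi$ of $[n]$ with $\pi(i)\in c_i(A)$ for all $i$.

A continuous utility function $u$ on bundles induces the closed preference $c(A)=\arg\max_j u(A_j)$. If $u$ is monotone with respect to inclusion, this preference is hungry. A utility is *additive* if it is the integral of a non-negative integrable density on $C$.

## 3 Geometric Preliminaries

### 3.1 Slicings.

Let $L$ be a finite set of labels. A *slicing* is a partition $x=(x_g)_{g\in L}$ of $[0,1]$ into intervals. The intervals may be empty and may appear in any order. Denote by $Q(L)$ the space of slicings, with distance $\sum_g|x_g\triangle x'_g|$.

Reading the non-empty intervals from left to right gives a word with distinct letters, together with a list of positive lengths. Thus $Q(L)$ is a finite cell complex with one $(k-1)$-simplex for each such word of $k$ letters, and faces are obtained by deleting letters. It is known as the *complex of injective words*. We need the following fact.

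**Lemma 3.1** (Farmer, 1979; see also Björner and Wachs, 1983). *The reduced integral homology of $Q(L)$ vanishes in all dimensions up to $|L|-2$.*

### 3.2 Moving covers.

Let $q=p^e\ge m$ be a prime power, and let $G=(\mathbb Z/p)^e$. The group $G$ acts on $Q(G)$ by shifting labels: $(\gamma x)_{g+\gamma}=x_g$. The action is free, since a non-zero $\gamma$ changes the label of the leftmost non-empty interval.

Fix an injection $h:[m]\to G$. Given a time interval $I$ and a slicing $x\in Q(G)$, let $x^I$ be the partition of $I$ obtained by rescaling $x$. Following Igarashi and Meunier (2021), for each $a\in G$ define a bundle $R_a(I,x)$ by

$$R_a(I,x)^\ell=x^I_{\,a-h(\ell)}\qquad(\ell\in[m]).$$

**Lemma 3.2** (Cover Lemma).

*(a) The $q$ bundles $R_a(I,x)$ are usable, and they partition $I\times[m]$.*

*(b) They depend continuously on $x$ and on the endpoints of $I$.*

*(c) $R_{a+\gamma}(I,\gamma x)=R_a(I,x)$ for all $a,\gamma\in G$.*

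*Proof.* For a fixed $a$, the labels $a-h(\ell)$ are distinct, so the sections of $R_a$ are disjoint intervals. For a fixed $\ell$, the label $a-h(\ell)$ runs through $G$ as $a$ does, so every interval of $x^I$ is allocated exactly once in layer $\ell$. This proves (a).

Rescaling to $I$ does not increase the distance between slicings. Moving each endpoint of $I$ by at most $\varepsilon$ moves each endpoint in $x^I$ by at most $\varepsilon$. This proves (b). Part (c) follows from $(\gamma x)_{a+\gamma-h(\ell)}=x_{a-h(\ell)}$. ∎

## 4 Envy-Free Division for Few Layers

In this section $n=qr$, where $q\ge m$ is a prime power, and $G$ is as in Section 3.2. We write $\Delta_k$ for the standard simplex in $\mathbb R^k$.

### 4.1 Constructing knife tuples.

A point $t\in\Delta_r$ cuts the day into consecutive intervals $I_1(t),\dots,I_r(t)$ of lengths $t_1,\dots,t_r$. The blocks $I_b(t)\times[m]$ form our knife tuple. We cover each block using its own slicing. So the parameters and the bundle labels are

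$$Y=\Delta_r\times Q(G)^r,\qquad J=[r]\times G .$$

For $y=(t,x_1,\dots,x_r)\in Y$ and $(b,a)\in J$, let

$$K_{b,a}(y)=R_a(I_b(t),x_b).$$

Here is an example with $m=q=3$, $r=2$ and $h(\ell)=\ell-1$. The bundles of the two teams are called $\mathsf A_a$ and $\mathsf B_a$, and the columns are consecutive time slots.

| Block | 1 | 1 | 1 | 2 | 2 | 2 |
|---|---|---|---|---|---|---|
| Slot label | 0 | 1 | 2 | 2 | 0 | 1 |
| Layer 1 | $\mathsf A_0$ | $\mathsf A_1$ | $\mathsf A_2$ | $\mathsf B_2$ | $\mathsf B_0$ | $\mathsf B_1$ |
| Layer 2 | $\mathsf A_1$ | $\mathsf A_2$ | $\mathsf A_0$ | $\mathsf B_0$ | $\mathsf B_1$ | $\mathsf B_2$ |
| Layer 3 | $\mathsf A_2$ | $\mathsf A_0$ | $\mathsf A_1$ | $\mathsf B_1$ | $\mathsf B_2$ | $\mathsf B_0$ |

The group $\Gamma=G^r$ acts on $Y$ and on $J$ by

$$\gamma y=(t,\gamma_1x_1,\dots,\gamma_rx_r),\qquad \gamma(b,a)=(b,a+\gamma_b).$$

**Lemma 4.1.** *The map $K=(K_j)_{j\in J}$ has the following properties.*

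*(a) $K(y)$ is a division with at most $n-1$ cutting times, and it depends continuously on $y$.*

*(b) If $t_b=0$, then $K_{b,a}(y)$ is empty for every $a$.*

*(c) $K_{\gamma j}(\gamma y)=K_j(y)$ for all $\gamma\in\Gamma$ and $j\in J$.*

*Proof.* Apply the Cover Lemma to each block. There are at most $qr=n$ non-empty time slots in total, and they are common to all layers. ∎

### 4.2 Balancing demand.

In the next lemma, $f_j(y)$ should be read as the fraction of the agents who want bundle $j$. Condition (ii) is Sperner's boundary condition for the blocks.

**Lemma 4.2** (Balancing Lemma). *Let $f_j:Y\to[0,1]$, for $j\in J$, be continuous functions with $\sum_jf_j=1$. Suppose that*

*(i) $f_{\gamma j}(\gamma y)=f_j(y)$ for all $\gamma$, $j$ and $y$;*

*(ii) $f_{b,a}(y)=0$ whenever $t_b=0$.*

*Then there is a point $y\in Y$ at which $f_j(y)=1/n$ for all $j\in J$.*

The proof is in Appendix A.

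### 4.3 Cake division using knife tuples.

We can now prove the first part of the theorem.

**Theorem 1.2(a).** *Suppose that $m\le q(n)$, and that agents $1,\dots,n-1$ have closed and hungry preferences. Then there is a division with at most $n-1$ cutting times such that, whichever bundle agent $n$ takes, the other agents can be given distinct preferred bundles among the remaining ones.*

*Proof.* Take $q=q(n)$ and label the bundles by $J$. Give $Y$ the sum of the metrics of its factors, which is $\Gamma$-invariant.

(1) *Demand.* For $i<n$ and $j\in J$, let

$$E_{ij}=\{y\in Y: j\in c_i(K(y))\}.$$

This set is closed. By Lemma 4.1(c), $\gamma E_{ij}=E_{i,\gamma j}$. For $\varepsilon>0$ define

$$w_{ij}(y)=|K_j(y)|\cdot\max\{0,\ \varepsilon-\operatorname{dist}(y,E_{ij})\},$$

with $w_{ij}=0$ if $E_{ij}$ is empty. Since agent $i$ is hungry, $\sum_jw_{ij}(y)>0$ for every $y$. Hence the functions

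$$f_{ij}=\frac{w_{ij}}{\sum_{j'}w_{ij'}},\qquad f_j=\frac1{n-1}\sum_{i<n}f_{ij}$$

are continuous. By Lemma 4.1(b,c), the $f_j$ satisfy the conditions of the Balancing Lemma.

(2) *Balancing.* The lemma gives a point $y_\varepsilon$ at which the $(n-1)\times n$ matrix $(f_{ij}(y_\varepsilon))$ has all row sums equal to $1$ and all column sums equal to $(n-1)/n$.

(3) *Limit.* By compactness, there is a sequence $\varepsilon\to0$ along which $y_\varepsilon$ converges to a point $y^*$ and the matrices converge to a matrix $M$. If $M_{ij}>0$, then eventually $\operatorname{dist}(y_\varepsilon,E_{ij})<\varepsilon$. So $y^*\in E_{ij}$, which means that agent $i$ prefers bundle $j$ in $K(y^*)$.

(4) *Assignment.* Let $T$ be a non-empty subset of $[n-1]$, and let $N(T)$ be the set of columns of $M$ that have a positive entry in a row of $T$. Comparing sums gives

$$|T|\le |N(T)|\cdot\frac{n-1}{n},$$

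so $|N(T)|\ge|T|+1$. Thus Hall's condition still holds after any one column is deleted. Delete the bundle taken by agent $n$ and apply Hall's theorem. ∎

If agent $n$ takes a bundle that she prefers, the outcome is envy-free. Corollary 1.3 follows, since $q(n)\ge2$ for all $n\ge2$ and $q(n)\ge3$ for all $n\ge3$, and the case $n=1$ is trivial.

## 5 Impossibility for Many Layers

In Sections 5.1–5.3, $(m,n)$ is an exceptional pair: $q(n)<m\le n$. Then $n$ is not a prime power, so $n\ge6$ and $m\ge4$.

### 5.1 Binomial coefficients.

**Lemma 5.1.** *There are integers $d_1,\dots,d_{m-1}$, with $d_1=-1$, such that*

$$1+\sum_{k=1}^{m-1}d_k\binom nk=0 .$$

*Proof.* Let $g$ be the greatest common divisor of $\binom n2,\dots,\binom n{m-1}$. Let $p$ be a prime dividing $n$, and let $p^e$ be its highest power dividing $n$. Then $2\le p^e\le m-1$, and by Lucas' theorem $p$ does not divide $\binom n{p^e}$. So $g$ is coprime to $n$.

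Since $g$ divides $\binom n2$, it divides $n(n-1)$, and hence it divides $n-1$. Therefore $n-1$ is an integer combination of $\binom n2,\dots,\binom n{m-1}$, which is the claim. ∎

For $m=4$ and $n=6$, the identity is $1-6-15+20=0$.

### 5.2 Scoring a single layer.

We now assign scores to the intervals of a slicing so that they are never all equal. An empty interval is allowed to be the only kind above the minimum only when there are many empty intervals.

**Lemma 5.2** (Scoring Lemma). *There is a continuous map $\Phi:Q([n])\to\mathbb R^n$ that commutes with relabeling and has the following property. For every slicing $x$, the set*

$$T(x)=\{j:\Phi_j(x)>\min_k\Phi_k(x)\}$$

*either contains the label of a non-empty interval, or has at least $n-m+1$ elements.*

*Proof.* We first define scores on $\Delta_n$, viewed as the set of lists of lengths of $n$ consecutive intervals. We start from the rule that score equals length, and change it near the faces that have at most $m-1$ vertices.

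Let $\mathbf 1$ denote an all-ones vector, let $\delta=1/(4n)$, and take $d_1,\dots,d_{m-1}$ from Lemma 5.1.

(1) *Local maps.* For each $k\in[m-1]$, choose a closed $(k-1)$-dimensional ball $B_k\subseteq\Delta_k$ on which all coordinates are at least $1/(2k)$. For $k=1$ it is a point. Define

$$Z_k=\Big\{(1-s)u-\frac{s}{n-k}\mathbf 1\ :\ u\in B_k,\ 0\le s\le\delta\Big\}\subseteq\mathbb R^k .$$

The coordinates of such a point add up to $1-sn/(n-k)$. This determines $s$, and then $u$. So $Z_k$ is a $k$-dimensional cell, homeomorphic to $B_k\times[0,\delta]$. Also,

$$(1-s)u_j\ \ge\ \frac{1-\delta}{2k}\ >\ \delta\ \ge\ \frac s{n-k},\tag{2}$$

so all points of $Z_k$ have positive coordinates. Call $B_k$, where $s=0$, the *base* of $Z_k$. Call the closure of the rest of the boundary the *lid*.

Choose a continuous map $\theta_k:Z_k\to\mathbb R^k$ that is the identity on the lid, has no zero on the base, and has Brouwer degree $d_k$ at the origin. Such a map exists:

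- For $k=1$, the cell is a segment of positive numbers whose base is its right endpoint. Take an affine map that fixes the left endpoint and is negative at the right endpoint. Its degree is $-1=d_1$.
- For $k\ge2$, the base is a $(k-1)$-dimensional disc, and $\mathbb R^k\setminus\{0\}$ is homotopy equivalent to $S^{k-1}$. By changing the identity map of $\partial Z_k$ inside the base, we can give it any degree around the origin. Make this degree $d_k$, and extend the map continuously to $Z_k$.

(2) *Scores on the simplex.* Let $S\subseteq[n]$ have size $k\in[m-1]$. For $t\in\Delta_n$, let $t_S$ list the coordinates in $S$ in increasing order of index, and put

$$s=\sum_{j\notin S}t_j,\qquad z=t_S-\frac{s}{n-k}\mathbf 1 .$$

Let $N_S$ be the set of $t\in\Delta_n$ with $z\in Z_k$. Equivalently, $s\le\delta$ and $t_S/(1-s)\in B_k$.

By (2), on $N_S$ the set $S$ consists exactly of the indices $j$ with $t_j>\delta$. Hence the closed sets $N_S$ are pairwise disjoint, and none of them contains the center of $\Delta_n$.

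Define $F:\Delta_n\to\mathbb R^n$ by $F(t)=t$ outside the sets $N_S$. On $N_S$, let

$$F_j(t)=t_j\quad(j\notin S),\qquad F_S(t)=\theta_k(z)+\frac{s}{n-k}\mathbf 1 .$$

On the frontier of $N_S$ in $\Delta_n$, the point $z$ lies in the lid, so there $F(t)=t$. Thus $F$ is continuous. It has three properties.

- (P1) If $t_j=0$, then $F_j(t)=0$.
- (P2) The scores of the positive coordinates of $t$ depend only on the ordered list of these coordinates, and not on the positions of the zeros.
- (P3) Either $F(t)$ has a positive entry, or it has a negative entry and $t$ has at most $m-1$ positive coordinates.

Properties (P1) and (P2) are immediate from the definition. For (P3), suppose that $F(t)$ has no positive entry. Then $t$ lies in some $N_S$ and $s=0$. So $t$ is supported on $S$ and $z$ lies in the base. Hence $F_S(t)=\theta_k(z)$ is non-zero, and it must have a negative entry.

For $t\in\partial\Delta_n$, (P1) and (P3) show that $F(t)$ has both a zero entry and a non-zero entry. So $F$ maps $\partial\Delta_n$ into $\mathbb R^n\setminus\mathbb R\mathbf 1$.

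(3) *The degree is zero.* Let $P:\mathbb R^n\to V=\mathbb R^n/\mathbb R\mathbf 1$ be the quotient map. It identifies $\Delta_n$ with a full-dimensional simplex in $V$ centered at $0$. We compute the degree of $PF$ at $0$ on this simplex.

Outside the sets $N_S$, the map $PF$ is the identity. Its only zero there is the center, which contributes $1$.

For a given $S$, use the following linear coordinates on $V$, in both the domain and the range:

$$v\ \longmapsto\ (z,w)=\big(v_S-\tau\mathbf 1,\ v_{[n]\setminus S}-\tau\mathbf 1\big).$$

Here $\tau$ is the average of the coordinates of $v$ outside $S$, and $w$ ranges over the vectors of $\mathbb R^{n-k}$ with sum zero. In these coordinates, the restriction of $PF$ to $N_S$ is

$$(z,w)\longmapsto(\theta_k(z),w).$$

Its zeros have $w=0$ and $z$ in the interior of $Z_k$, so they form a compact subset of the interior of $N_S$. By excision and the product formula for degrees, $N_S$ contributes $d_k$.

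There are $\binom nk$ sets $S$ of size $k$. By Lemma 5.1, the total degree is $0$.

The space $\mathbb R^n\setminus\mathbb R\mathbf 1$ is homotopy equivalent to $S^{n-2}$, and a map of degree zero between spheres of equal dimension is null-homotopic (Hopf's theorem). Hence the restriction of $F$ to $\partial\Delta_n$ extends to a continuous map

$$\widehat F:\Delta_n\to\mathbb R^n\setminus\mathbb R\mathbf 1 .$$

(4) *Scores on slicings.* Given $x\in Q([n])$, list its labels from left to right as $\rho(1),\dots,\rho(n)$, inserting the labels of empty intervals anywhere. Let $t_i=|x_{\rho(i)}|$, and define

$$\Phi_{\rho(i)}(x)=\widehat F_i(t).$$

The list is ambiguous only when $t\in\partial\Delta_n$. There $\widehat F=F$, so by (P1) and (P2) the result does not depend on the choice. The map $\Phi$ is continuous on each of the finitely many closed simplices of $Q([n])$, so it is continuous. It commutes with relabeling by construction.

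It remains to examine $T(x)$. This set is non-empty, because $\widehat F$ avoids $\mathbb R\mathbf 1$. If all intervals of $x$ are non-empty, we are done. Otherwise, the empty intervals have score $0$, and by (P3) there are two cases.

- Some score is positive. Its interval is non-empty, and its label is in $T(x)$.
- Some score is negative and at most $m-1$ intervals are non-empty. Then the labels of all the empty intervals are in $T(x)$, and there are at least $n-m+1$ of them. ∎

### 5.3 From one layer to many.

**Theorem 1.2(b).** *If $q(n)<m\le n$, then there is a closed preference that never selects an empty bundle, such that $n$ agents with this preference have no envy-free division.*

*Proof.* The first layer of a division $A$ is a slicing $x\in Q([n])$. Define

$$\sigma_j(A)=|A_j|\cdot\Big(\Phi_j(x)-\min_k\Phi_k(x)\Big),\qquad c(A)=\arg\max_j\sigma_j(A).$$

The map $\sigma$ is continuous and commutes with relabeling, so $c$ is a closed preference.

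We claim that $T(x)$ contains the label of a non-empty bundle. This is clear if it contains the label of a non-empty interval of $x$. Otherwise, by the Scoring Lemma, $|T(x)|\ge n-m+1$, whereas by (1) at most $n-m$ bundles are empty.

Hence $\max_j\sigma_j(A)>0$. An empty bundle has $\sigma_j(A)=0$, so it is never preferred. A bundle $j$ that minimizes $\Phi_j(x)$ also has $\sigma_j(A)=0$, so no agent prefers it. But in an envy-free division, every bundle is preferred by the agent who receives it. ∎

The proof uses contiguity only in the first layer. So the impossibility remains even if the other layers may be cut into any number of pieces.

### 5.4 Leaving part of the cake unallocated.

If unused time is acceptable, the covering argument of Segal-Halevi et al. (2020) applies directly to additive utilities, for every pair $(m,n)$.

**Proposition 5.3.** *For additive utilities $u_1,\dots,u_n$, there are disjoint usable bundles $B_1,\dots,B_n$ such that, for all $i$ and $j$,*

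$$u_i(B_i)\ge u_i(B_j)\qquad\text{and}\qquad u_i(B_i)\ge \frac{u_i(C)}{n+m-1}.$$

*Proof.* Place the layers end to end, forming the interval $[0,m]$. Every sub-interval of length at most $1$ is a usable bundle. For an interval $I$, let $\bar u_i(I)$ be the largest utility of such a sub-interval of $I$. This function is continuous and monotone. So the one-layer theorem gives a partition $I_1,\dots,I_n$ of $[0,m]$ into intervals with $\bar u_i(I_i)\ge\bar u_i(I_j)$ for all $i$ and $j$.

Let $B_i\subseteq I_i$ attain $\bar u_i(I_i)$. Then $u_i(B_j)\le\bar u_i(I_j)\le u_i(B_i)$.

The intervals $I_j$ can be covered by $\sum_j\lceil|I_j|\rceil\le n+m-1$ usable sub-intervals in total. Each of these is worth at most $u_i(B_i)$ to agent $i$, which gives the second inequality. ∎

## 6 Conclusion and future work.

For closed and hungry preferences, envy-free division of a layered cake is governed by one number, the largest prime power dividing $n$. Up to that many layers, $n-1$ simultaneous cuts suffice. With one more layer, there may be no envy-free division at all. Some questions remain:

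- Do additive or monotone utilities admit envy-free divisions for some exceptional pairs? The smallest case is four layers and six agents.
- Our proof shows existence only. How efficiently can an approximately envy-free division be found?
- Which other constraints can be handled by giving each part of a knife tuple to a team and allocating its entire cover?

## Appendix A. Proof of the Balancing Lemma

All cohomology below has coefficients in $\mathbb F_p$, where $q=p^e$. Bundles in this appendix are vector bundles.

### A.1 One block.

Let $W=\{w\in\mathbb R^G:\sum_gw_g=0\}$, with $G$ permuting the coordinates. Since $G$ acts freely on $Q(G)$, we obtain a vector bundle

$$\xi=(Q(G)\times W)/G\quad\text{over}\quad X=Q(G)/G,$$

of rank $q-1$. It is orientable over $\mathbb F_p$: this is automatic for $p=2$, and for odd $p$ the group $G$ has odd order and so preserves the orientation of $W$. Let $\eta\in H^{q-1}(X)$ be the Euler class of $\xi$.

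The following computation is the standard one behind the theorems of Özaydin (1987) and Volovikov (1996).

**Lemma A.1.** *$\eta\ne0$.*

*Proof.* The class $\eta$ is the pull-back of the Euler class $\eta_G\in H^{q-1}(BG)$ of the representation $W$, along the map $X\to BG$ that classifies the covering $Q(G)\to X$.

If $p=2$, then $W$ is the sum of the non-trivial characters of $G$. So $\eta_G$ is a product of non-zero linear forms in the polynomial ring $H^*(BG)$. If $p$ is odd, then $W$ is a sum of $(q-1)/2$ planes, on each of which $G$ acts by a non-trivial complex character. So $\eta_G$ is a product of non-zero linear forms in the polynomial subring of $H^*(BG)$ generated by the Bocksteins of the degree-one classes. In both cases $\eta_G\ne0$.

The homotopy fiber of $X\to BG$ is $Q(G)$. By Lemma 3.1, it is connected and has no cohomology in degrees $1,\dots,q-2$. In the Serre spectral sequence, no non-zero differential can therefore reach the bottom row in a degree below $q$. Hence $H^{q-1}(BG)\to H^{q-1}(X)$ is injective. ∎

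### A.2 All blocks together.

The argument multiplies relative cohomology classes, in the manner of Fadell and Husseini (1988).

*Proof of Lemma 4.2.* Let

$$\overline Y=Y/\Gamma=\Delta_r\times X^r,\qquad\partial\overline Y=\partial\Delta_r\times X^r .$$

Let $\xi_b$ and $\eta_b$ be the pull-backs of $\xi$ and $\eta$ from the $b$-th factor $X$.

By condition (i), the block totals $D_b=\sum_af_{b,a}$ are $\Gamma$-invariant, so they define a map $D:\overline Y\to\Delta_r$. By the same condition, the vector

$$s_b=\big(f_{b,a}-D_b/q\big)_{a\in G}\in W$$

defines a section of $\xi_b$. Let $o$ be the center of $\Delta_r$, and consider the open sets

$$U_0=\{D\ne o\},\qquad U_b=\{s_b\ne0\}\quad(b\in[r]).$$

At a point outside all of them, every $f_{b,a}$ equals $1/(qr)=1/n$. So suppose, for a contradiction, that $U_0,\dots,U_r$ cover $\overline Y$.

The bundle $\xi_b$ has a nowhere-zero section over $U_b$. Hence $\eta_b$ vanishes on $U_b$, and it is the image of some class $\tilde\eta_b\in H^{q-1}(\overline Y,U_b)$.

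Let $\tilde\omega$ generate $H^{r-1}(\Delta_r,\Delta_r\setminus\{o\})$. Its image $\omega$ generates $H^{r-1}(\Delta_r,\partial\Delta_r)$. (For $r=1$, both classes are the unit.) We have $D^*\tilde\omega\in H^{r-1}(\overline Y,U_0)$, and so

$$D^*\tilde\omega\smile\tilde\eta_1\smile\cdots\smile\tilde\eta_r\ \in\ H^{n-1}(\overline Y,\ U_0\cup\cdots\cup U_r)=0 .\tag{3}$$

By condition (ii), $D_b=0$ whenever $t_b=0$. This has two consequences. First, $D$ maps $\partial\overline Y$ into $\partial\Delta_r$, so $\partial\overline Y\subseteq U_0$. Second, the straight-line homotopy from $D$ to the projection $\overline Y\to\Delta_r$ keeps $\partial\overline Y$ inside $\partial\Delta_r$. So the two maps pull $\omega$ back to the same class in $H^{r-1}(\overline Y,\partial\overline Y)$.

By naturality of the cup product, the image of the product (3) in $H^{n-1}(\overline Y,\partial\overline Y)$ is therefore the cross product

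$$\omega\times\eta\times\cdots\times\eta .$$

All its factors are non-zero, by Lemma A.1 and the choice of $\omega$. By the Künneth formula over a field, the cross product is non-zero. This contradicts (3). ∎

## References

Asada, M., Frick, F., Pisharody, V., Polevy, M., Stoner, D., Tsang, L. H., and Wellner, Z. (2018). Fair division and generalizations of Sperner- and KKM-type results. *SIAM Journal on Discrete Mathematics*, 32(1):591–610.

Avvakumov, S. and Karasev, R. (2021). Envy-free division using mapping degree. *Mathematika*, 67(1):36–53.

Björner, A. and Wachs, M. (1983). On lexicographically shellable posets. *Transactions of the American Mathematical Society*, 277(1):323–341.

Fadell, E. and Husseini, S. (1988). An ideal-valued cohomological index theory with applications to Borsuk–Ulam and Bourgin–Yang theorems. *Ergodic Theory and Dynamical Systems*, 8:73–85.

Farmer, F. D. (1979). Cellular homology for posets. *Mathematica Japonica*, 23:607–613.

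Gale, D. (1984). Equilibrium in a discrete exchange economy with money. *International Journal of Game Theory*, 13:61–64.

Hosseini, H., Igarashi, A., and Searns, A. (2020). Fair division of time: Multi-layered cake cutting. In *Proceedings of IJCAI 2020*. arXiv:2004.13397.

Igarashi, A. and Meunier, F. (2021). Envy-free division of multi-layered cakes. arXiv:2106.02262.

Jojić, D., Panina, G., and Živaljević, R. (2021). Splitting necklaces, with constraints. *SIAM Journal on Discrete Mathematics*, 35(2).

Meunier, F. and Zerbib, S. (2019). Envy-free cake division without assuming the players prefer nonempty pieces. *Israel Journal of Mathematics*, 234. arXiv:1804.00449.

Özaydin, M. (1987). Equivariant maps for the symmetric group. Preprint, University of Wisconsin–Madison.

Sanpui, M. A. (2022). Fair division of multi-layered cakes. arXiv:2208.00726.

Segal-Halevi, E. (2018). Fairly dividing a cake after some parts were burnt in the oven. In *Proceedings of AAMAS 2018*.

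Segal-Halevi, E., Nitzan, S., Hassidim, A., and Aumann, Y. (2020). Envy-free division of land. *Mathematics of Operations Research*, 45(3). arXiv:1609.03938.

Stromquist, W. (1980). How to cut a cake fairly. *The American Mathematical Monthly*, 87(8):640–644.

Su, F. E. (1999). Rental harmony: Sperner's lemma in fair division. *The American Mathematical Monthly*, 106(10):930–942.

Volovikov, A. Yu. (1996). On a topological generalization of the Tverberg theorem. *Mathematical Notes*, 59(3):324–326.

Woodall, D. R. (1980). Dividing a cake fairly. *Journal of Mathematical Analysis and Applications*, 78(1):233–247.
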